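\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem*{langer}{Langer's Inequality}
\newtheorem*{restate}{Theorem}

\DeclareMathOperator{\DG}{DG}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Short lines in complex-representable matroids]{Short lines and average line-length in complex-representable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
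Hirzebruch's inequality bounds the average line-length of a simple, rank-$3$, complex-representable matroid by $4$, but it guarantees only linearly many lines with at most three points. We prove that such lines always form a positive proportion of all lines, as conjectured by De Zeeuw. It follows that the average line-length is bounded away from $4$, which answers a question of Nelson. We obtain both results from a stability theorem for Langer's inequality: a large complex-representable matroid that nearly attains equality differs from a Dowling geometry in a small fraction of its elements.
\end{abstract}

\maketitle

\sloppy

\section{Introduction}

Let $M$ be a simple, $n$-element, complex-representable matroid with rank at least $3$. In geometric terms, we have $n$ non-collinear points in complex projective space. We write $\cL$ for the set of lines of $M$ and $g_2$ for the length of a longest line, and we call a line {\em short} if it has at most three points.

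When $M$ is real-representable, Melchior's inequality~\cite{Melchior} shows that more than half of the lines are short. For complex-representable matroids, Hirzebruch's inequality~\cite{Hirzebruch} shows that the average line-length is less than $4$, but the number of short lines that it provides is only linear in $n$. It therefore allows large configurations in which almost every line has exactly four points. Campbell, Geelen, and Kroeker~\cite{CGK} record a question of Nelson, who asked whether the bound of $4$ is best possible. De Zeeuw~\cite{DeZeeuw} conjectured that there are quadratically many short lines, provided that no line is too long. We settle both problems.

\begin{theorem}\label{main_short}
There is a constant $c>0$ such that every simple, $n$-element, complex-representable matroid with rank at least $3$ has at least $cn(n-g_2)$ short lines.
\end{theorem}

This is the right order of magnitude, since $|\cL|\le\frac32 n(n-g_2)$; see~\cite[Section~3]{CGK}.

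\begin{theorem}\label{main_average}
There is a constant $c>0$ such that every simple complex-representable matroid with rank at least $3$ has average line-length at most $4-c$.
\end{theorem}

Both theorems come from a structural result about the following strengthening of Hirzebruch's inequality, due to Langer~\cite{Langer}; see also~\cite{DeZeeuw}.

\begin{langer}
If $M$ is a simple, $n$-element, rank-$3$, complex-representable matroid with $g_2\le \frac23 n$, then $\sum_{L\in\cL}|L|\ge \frac13n^2+n$.
\end{langer}

Equality holds for the Dowling geometries $\DG(3,\bZ_t)$, which are described in Appendix~B. Our main result is that, asymptotically, nothing else comes close.

\begin{theorem}\label{main_stability}
For each $\epsilon>0$ there exists $\delta>0$ such that, if $M$ is a simple, $n$-element, rank-$3$, complex-representable matroid with $g_2\le\frac23n$ and
$$\sum_{L\in\cL}|L|\le \left(\tfrac13+\delta\right)n^2,$$
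then, for some $t$, the matroids $M$ and $\DG(3,\bZ_t)$ can be made isomorphic by deleting at most $\epsilon n$ elements from each.
\end{theorem}

Panov~\cite{Panov} classified the real configurations in which every point lies on exactly $\frac13n+1$ lines, and Green and Tao~\cite{GreenTao} described the real configurations with few two-point lines. Those proofs use the cell decomposition of the real plane. Over $\bC$, de Borbon and Panov~\cite{dBP} extended Langer's Inequality to higher rank, and Kroeker and Lund~\cite{KL} found quadratically many two-point lines in rank $4$ when no plane is too large. The rank-$3$ Dowling geometries show that the latter result does not extend to the plane.

We start from an elementary proof of Langer's Inequality that is due to de Borbon and Panov and is presented in~\cite{KL}. It shows that a nearly extremal matroid can be represented so that the points on a typical line are balanced on the Riemann sphere. We then dualize and magnify the arrangement near a typical vertex, obtaining an infinite arrangement in $\bC^2$. There, the balancing conditions are linear equations with integer coefficients, and we use this to prove that the angles in the representation are algebraic numbers. Thus only countably many angles occur, and that is restrictive enough to determine the configuration. We take limits using ultraproducts; the terminology is summarized in Appendix~A.

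\section{Speculation}

Our proof uses compactness and gives no value for the constants. The dual of Wiman's arrangement has average line-length $\frac{240}{67}$, so the constant in Theorem~\ref{main_average} is at most $\frac{28}{67}$.

\begin{question}
Does every simple, rank-$3$, complex-representable matroid have average line-length at most $\frac{240}{67}$?
\end{question}

Geelen~\cite[Conjecture~2.1]{CGK} conjectured that the average line-length is at most $3+o_n(1)$. We do not prove this. Theorem~\ref{main_stability} does support the principle behind his conjecture, which is that Dowling geometries are the asymptotically extremal examples.

Theorem~\ref{main_short} concerns configurations with few lines of length two or three. If we only assume that there are few lines of length two, then finite subgroups of cubic curves give further examples. We expect that all examples are of this kind.

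\begin{conjecture}
If $n$ points in $\bC^2$ span $o(n^2)$ two-point lines, then all but $o(n)$ of the points lie on a possibly reducible cubic curve.
\end{conjecture}

\section{Average line-length}

In this section we derive Theorems~\ref{main_short} and~\ref{main_average} from Theorem~\ref{main_stability}. By truncation, we may assume that $M$ has rank $3$. We first dispose of matroids with a very long line.

\begin{lemma}\label{longline}
If $g_2>\frac23n$, then $M$ has at least $\frac13n(n-g_2)$ two-point lines and its average line-length is at most $\frac72$.
\end{lemma}

\begin{proof}
Let $L^*$ be a longest line and let $h=n-g_2$. Each element outside $L^*$ lies on $g_2$ lines that meet $L^*$, and fewer than $h$ of these contain a second element outside $L^*$. This gives at least $h(g_2-h)\ge\frac13nh\ge h^2$ two-point lines. Moreover $\sum_{L\ne L^*}(|L|-2)\le\binom h2\le\frac12|\cL|$ and $|L^*|\le|\cL|$, so the average is at most $2+\frac12+1$.
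\end{proof}

Since $\sum_L|L|(|L|-1)=n(n-1)$, we have
\begin{equation}\label{count}
\sum_{L\in\cL}|L|(4-|L|)=3\sum_{L\in\cL}|L|-n(n-1).
\end{equation}
When $g_2\le\frac23n$, this quantity is positive by Langer's Inequality. Only the short lines contribute positive terms to the left side.

\begin{proof}[Proof of Theorem~\ref{main_short}]
Suppose that the result fails. By Lemma~\ref{longline}, there is a sequence of matroids with $g_2\le\frac23n$ and with $o(n^2)$ short lines. Each has a short line, so $n\to\infty$. By (\ref{count}) we have $\sum_L|L|\le(\frac13+o(1))n^2$. So, by Theorem~\ref{main_stability}, our matroids agree with Dowling geometries apart from $o(n)$ elements. Adding or deleting an element affects only $O(n)$ lines, so they have at least $(\frac19-o(1))n^2$ three-point lines, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_average}]
By Lemma~\ref{longline}, we may assume that $g_2\le\frac23n$. Then
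$$4\sum_{L\in\cL}(4-|L|)=\sum_{L\in\cL}|L|(4-|L|)+\sum_{L\in\cL}(4-|L|)^2\ge\sum_{L\in\cL}(4-|L|)^2 .$$
The last sum is at least the number of short lines, which is at least a constant multiple of $|\cL|$ by Theorem~\ref{main_short}.
\end{proof}

The theorems also have consequences for the dual arrangement of $n$ lines. Its {\em Harbourne index} is $(n-\sum_L|L|)/|\cL|$, which is greater than $-4$; see~\cite{Bauer}. Its {\em logarithmic Chern numbers} are $c_1^2=9-5n+\sum_L(3|L|-4)$ and $c_2=3-2n+\sum_L(|L|-1)$. When $n-g_2\ge2$, the slope $c_1^2/c_2$ is at most $\frac83$; see~\cite{EFU}.

\begin{corollary}
The Harbourne indices of complex line arrangements are bounded away from $-4$, and $\frac83$ is not an accumulation point of their slopes.
\end{corollary}

\begin{proof}
The first statement is immediate from Theorem~\ref{main_average}. For the second, consider a sequence with $n\to\infty$. If $n-g_2$ is bounded, then the slope tends to $2$. If $n-g_2\to\infty$, then $n=o(|\cL|)$, so $8c_2-3c_1^2=\sum_L(4-|L|)-n-3\ge(c-o(1))|\cL|$, whereas $c_2\le3|\cL|$.
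\end{proof}

\section{Balanced lines}

Suppose that $M$ is represented by a set $X$ of unit vectors in $\bC^3$. We let $P_x$ and $P_L$ denote the orthogonal projections onto the spans of an element $x$ and a line $L$, and we define
$$D_L=\sum_{x\in L}P_x-\tfrac12|L|P_L .$$
We use the Hilbert-Schmidt norm for matrices.

\begin{lemma}\label{frame}
If $M$ has rank $3$ and $g_2\le\frac23n$, then the representation can be chosen so that $2\sum_L\|D_L\|^2\le\sum_L|L|-\frac13n^2$.
\end{lemma}

\begin{proof}
Each subspace $W$ contains at most $\frac n3\dim W$ of the vectors. By the radial isotropy theorem of Barthe~\cite{Barthe}, in the form given in~\cite[Lemma~2.1]{KL}, we can therefore choose $X$ so that each eigenvalue of $S=\sum_xP_x$ is at most $\frac n3+\frac12$. Then
\begin{align*}
\frac{n^2}3+\frac n2\ge\tr S^2&=n+\sum_L\Big(\|D_L\|^2+\tfrac12|L|^2-|L|\Big)\\
&=\frac{n^2+n}2+\sum_L\|D_L\|^2-\frac12\sum_L|L|,
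\end{align*}
as required.
\end{proof}

From now on, a {\em configuration} is a hyperfinite set $X$ of pairwise non-parallel unit vectors in ${}^*\bC^3$, whose size $n$ is infinite. It is {\em extremal} if $g_2\le\frac23n$ and $\sum_L\|D_L\|^2=o(n^2)$. By Lemma~\ref{frame}, a sequence of counterexamples to Theorem~\ref{main_stability}, with $\epsilon$ fixed and $\delta\to0$, gives an extremal configuration.

We let $\Omega$ denote the set of ordered pairs of distinct elements. We give $X$ and $\Omega$ the Loeb measures obtained by dividing cardinalities by $n$ and $n^2$. A line $L$ is {\em finite} if $|L|$ is finite, {\em long} if it has positive measure in $X$, and {\em balanced} if $\|D_L\|=o(|L|)$. There are only countably many long lines.

\begin{lemma}\label{balanced}
In an extremal configuration, almost every pair spans a balanced line that is either finite or long. Moreover, for almost every element $x$,
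\begin{equation}\label{good}
\sum_{L\ni x}\|D_L\|=o(n).
\end{equation}
\end{lemma}

\begin{proof}
By the complex Szemer\'edi-Trotter Theorem~\cite{Toth,Zahl}, there are $O(n^2/k^3+n/k)$ lines with at least $k$ points. So only $O(n^2/k)$ pairs lie on lines with $k\le|L|\le n/k$, and hence almost every pair spans a finite or long line. The remaining statements hold because $\sum_L|L|\,\|D_L\|=o(n^2)$, by the Cauchy-Schwarz inequality.
\end{proof}

In particular, every long line is balanced.

We will mostly work in the dual plane. The {\em mirror} of $x$ is the line $x^\perp$ in ${}^*\CP^2$, and a {\em vertex} is a point where two mirrors cross. Thus vertices correspond to the lines of the matroid. We regard members of $\Omega$ as pairs of mirrors, and ``almost every vertex'' means the vertex of almost every pair. The {\em direction} of $x$, or of its mirror, is the standard part of the point $[x]$ in $\CP^2$.

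The directions of the mirrors that pass infinitesimally close to a vertex $p$ lie in a standard two-dimensional space, which is orthogonal to the standard part of $p$. We identify the direction of such a mirror $\ell=x^\perp$ with the operator $u_\ell$ on this space given by the standard part of $2P_x-I$. The traceless Hermitian operators, with inner product $u\cdot u'=\frac12\tr(uu')$, form a copy of $\bR^3$. The directions form its unit sphere, and orthogonal directions are antipodal. If $p$ corresponds to a finite balanced line, then
\begin{equation}\label{zero}
\sum_{\ell\ni p}u_\ell=0 .
\end{equation}

\section{The neighbourhood of a vertex}

In this section $X$ is an arbitrary configuration. We construct a local limit of its mirrors, in the spirit of Benjamini and Schramm~\cite{BS}.

We identify points of $\CP^2$ with rank-one projections, and so embed $\CP^2$ in $\bR^9$. We let $B(p,r)$ denote a closed ball and $m(p,r)$ the number of mirrors that meet it. For a mirror $\ell$, we let $\sigma_\ell$ be the measure that puts a unit mass at $\ell\cap\ell'$ for each other mirror $\ell'$, and we write $\sigma_\ell(p,r)$ for the mass of $B(p,r)$. To {\em magnify} at $p$ with an infinitesimal unit $r$ is to dilate about $p$ by $1/r$ and take standard parts. This produces a Euclidean plane $\bC^2$, with origin $p$, in which mirrors appear as affine lines.

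A vertex is {\em spread} if it lies on finitely many mirrors and these have at least three distinct directions. We will use two elementary facts.
\begin{itemize}
\item[(F1)] If two mirrors with distinct directions meet $B(p,r)$, then they cross in $B(p,Cr)$, where $C$ depends only on a lower bound for their angle.
\item[(F2)] Let $\ell_1,\ell_2,\ell_3$ be distinct lines through the origin of $\bC^2$. Project $\ell_1$ to $\ell_2$, then to $\ell_3$, and then back to $\ell_1$, each time parallel to the remaining line. The composite map is $z\mapsto-z$.
\end{itemize}

\begin{lemma}\label{compare}
For almost every spread vertex $p$, there is a standard number $C$ such that $\sigma_\ell(p,r)\le m(p,r)\le C\sigma_\ell(p,Cr)$ for each mirror $\ell$ through $p$ and each $r\ge0$.
\end{lemma}

\begin{proof}
The first inequality is trivial. Choose mirrors $\ell_1,\ell_2$ through $p$ with distinct directions. By (F1), we have $m(p,r)\le\sigma_{\ell_1}(p,Cr)+\sigma_{\ell_2}(p,Cr)$. For $i\in\{1,2\}$, some mirror $\ell'$ through $p$ has a direction different from those of $\ell$ and $\ell_i$. By Lemma~\ref{density}, a fixed proportion of the mirrors crossing $\ell_i$ in any ball about $p$ have direction close to that of $\ell'$. By (F1), these cross $\ell$ in a ball of comparable radius.
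\end{proof}

For a pair $(\ell,\ell')$ with vertex $p$, and a possibly infinite integer $1\le K\le\sqrt n$, we let $r_K$ be the least radius with $\sigma_\ell(p,r_K)\ge K$. For almost every pair, each ball of positive standard radius about $p$ carries a positive proportion of $\sigma_\ell$, and so $r_K$ is infinitesimal.

\begin{lemma}\label{growth}
Fix $K$. For almost every pair whose vertex $p$ is spread, $m(p,tr_K)=O(K)$ for each standard $t$.
\end{lemma}

\begin{proof}
We may assume that $r_K>0$. Magnify at $p$ with unit $r_K$, and choose mirrors $\ell_1,\ell_2,\ell_3$ through $p$ with distinct directions. Call a point of $\ell_i\subseteq\bC^2$ {\em crowded} if no standard disc about it has $\sigma_{\ell_i}$-mass $O(K)$. By Lemma~\ref{compare}, the origin is not crowded. If the conclusion fails at $p$, then, by the same lemma and compactness, each $\ell_i$ has a crowded point.

\begin{claim}
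Almost surely, each $\ell_i$ has at most one crowded point.
\end{claim}

\begin{proof}[Proof of claim.]
The argument is similar to one in~\cite{BS}. If there are two crowded points, then there are a radius $r$ and a standard $t$ such that, for every standard $k$, we have $\sigma_{\ell_i}(p,r/t)\le tK$ and the ball $B(p,tr)$ contains two sets, at distance at least $r/t$, each with mass at least $kK$. We fix $t$, $k$, and the mirror $\ell_i$, and bound the $\sigma_{\ell_i}$-mass of the set of such $p$. Constants may depend on $t$.

In one of the dyadic grids of Appendix~A, the ball $B(p,tr)$ lies in a cube of side $O(r)$. That cube contains two disjoint dyadic cubes with sides comparable to $r$ and with mass at least $ckK$. Their smallest common ancestor $Q$ has two children with mass at least $ckK$. In each grid, fewer than $n/(ckK)$ cubes have two such children. The side of $Q$ is comparable to $r$, and $p$ is within $O(r)$ of $Q$. Since $\sigma_{\ell_i}(p,r/t)\le tK$, the vertices $p$ that give a particular cube $Q$ have total mass $O(K)$. So the mass in question is $O(n/k)$. Now sum over the mirrors and let $k\to\infty$.
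\end{proof}

Let $z_i$ be the crowded point of $\ell_i$. By Lemma~\ref{density}, the mirrors whose directions lie in a given standard neighbourhood of that of $\ell_3$ make up a positive proportion of those crossing $\ell_1$ in any disc about the origin. In a bounded disc, all but $O(K)$ of them cross $\ell_1$ as close to $z_1$ as we please. So the projection of $z_1$ to $\ell_2$, parallel to $\ell_3$, is crowded, and hence equals $z_2$. By symmetry and (F2) we get $z_1=-z_1$, which is impossible since $z_1\ne0$.
\end{proof}

Next we consider large-scale limits, which are analogues of tangent measures; see~\cite{Mattila}. Let $p_1,p_2,\ldots$ be spread vertices, each on the same number of mirrors. Let $s_1,s_2,\ldots$ be positive infinitesimals, and let $N_1,N_2,\ldots$ be standard numbers tending to infinity such that $\limsup_i m(p_i,ts_i)/N_i<\infty$ for each standard $t$. Magnify at $p_i$ with unit $s_i$, and divide the measures $\sigma_\ell$, for $\ell\ni p_i$, by $N_i$. Along a subsequence, the mirrors through $p_i$ converge and their measures converge vaguely to locally finite measures $\mu_\ell$. We call this limit a {\em blow-down}. If each $p_i$ equals $p$, then it is a {\em blow-down at $p$}.

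\begin{lemma}\label{symmetry}
For almost every spread vertex $p$, each blow-down at $p$ satisfies the following.
\begin{itemize}
\item[(a)] If $\ell_1,\ell_2,\ell_3$ have distinct directions, then projection parallel to $\ell_3$ maps $\mu_{\ell_1}$ to a scalar multiple of $\mu_{\ell_2}$.
\item[(b)] Each $\mu_\ell$ is centrally symmetric about the origin and about every point of its support.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a countable dense family of continuous functions $\phi:\CP^2\to[0,1]$ that includes a bump function for each ball in a countable base. We view $\phi$ as a function of the second member of a pair. Apply Lemma~\ref{martingale} to each $\phi$ and Lemma~\ref{density} to each set $\{\phi>\frac12\}$. By Egorov's Theorem, there are internal sets $V_1,V_2,\ldots$ of spread vertices, covering almost all spread vertices, such that the resulting estimates are uniform over the pairs at the vertices of any one $V_j$. We also require that the vertices in $V_j$ lie on at most $j$ mirrors, three of which make angles of at least $1/j$.

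Consider any blow-down in which all of the $p_i$ lie in one set $V_j$. Let $\phi$ be a bump function that is equal to $1$ near the limiting direction of $\ell_3$, and give each mirror the weight $\phi$. By Lemma~\ref{martingale}, the weighted crossings on $\ell_1$ and $\ell_2$ converge, along a subsequence, to $d_1\mu_{\ell_1}$ and $d_2\mu_{\ell_2}$ for constants $d_1$ and $d_2$. By Lemma~\ref{density}, we have $d_1>0$. These two measures count the same mirrors. So, as the support of $\phi$ shrinks, $(d_2/d_1)\mu_{\ell_2}$ converges to the projection of $\mu_{\ell_1}$. This proves (a). By (F2), the map $z\mapsto-z$ takes $\mu_{\ell_1}$ to a multiple of itself and, being an involution, preserves it. Thus
\begin{equation}\label{centre}
\text{every blow-down with centres in $V_j$ is symmetric about the origin.}
\end{equation}

Now consider a blow-down at a typical vertex $p\in V_j$. By the same two lemmas, the crossings on $\ell$ at vertices of $V_j$ converge, along a subsequence, to a positive multiple of $\mu_\ell$. So each point in the support of $\mu_\ell$ is a limit of vertices in $V_j\cap\ell$. Taking these vertices as centres in (\ref{centre}) gives (b).
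\end{proof}

\begin{lemma}\label{local}
For almost every spread vertex $p$, there is an infinitesimal $r>0$ such that $m(p,Rr)$ is finite for each standard $R$ and tends to infinity with $R$. Moreover, the mirrors through $p$ have distinct directions.
\end{lemma}

\begin{proof}
Suppose that $p\in V_j$ and that $r_{K+1}/r_K$ is infinite for arbitrarily large standard $K$. For such $K$ we have $\sigma_\ell(p,tr_K)=K$ for all standard $t\ge1$. Let $q$ be the vertex of $V_j\cap\ell\cap B(p,r_K)$ that is furthest from $p$, and take a blow-down at $p$ with units $\dist(p,q)$ and normalizing factors $K$. The measure $\mu_\ell$ is finite, and it is non-zero by Lemma~\ref{density}. By (\ref{centre}), it is symmetric about two different points, which is impossible.

So there is a standard $K_0$ such that $r_K/r_{K_0}$ is finite for all standard $K$. By Lemma~\ref{growth}, we can take $r=r_{K_0}$.

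Finally, apply Lemma~\ref{density} to the set of pairs whose two mirrors have the same direction. If $(\ell,\ell')$ were a typical such pair at $p$, then the number of mirrors having the direction of $\ell$ and crossing $\ell$ in $B(p,Rr)$ would tend to infinity with $R$. However, all of them meet $B(p,r)$.
\end{proof}

Magnifying at $p$ with this unit gives an infinite, locally finite multiset $\cA$ of lines in $\bC^2$, which we call the {\em local arrangement}. Its {\em vertices} are the original vertices at finite distance from $p$; distinct vertices may have the same position in $\bC^2$. Any two non-parallel members of $\cA$ share exactly one vertex. We let $\cA(R)$ denote the set of members of $\cA$ within distance $R$ of the origin. By Lemma~\ref{density}(ii), we may assume that no pair at a vertex of $\cA$ lies in any prescribed null set.

Let $G$ be the set of spread vertices that lie on four mirrors whose directions have a transcendental cross-ratio.

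\begin{lemma}\label{equi}
For almost every $p\in G$, there exist $e\in\{1,2\}$ and a probability measure $\nu$ on the sphere of directions such that, with $N=2^{-e/2}|\cA(R)|$, the following hold as $R\to\infty$.
\begin{itemize}
\item[(a)] We have $|\cA(2R)|/|\cA(R)|\to2^e$, and the distribution of the directions in $\cA(R)$ converges to $\nu$, which is not a point mass. For each $\ell\in\cA$ and each continuous function $\phi$,
$$\frac1N\sum_{\ell':\,|\ell\cap\ell'|\le R}\phi(u_{\ell'})\longrightarrow\int\phi(u)(1-u_\ell\cdot u)^{e/2}\,d\nu(u),$$
where $|\ell\cap\ell'|$ is the distance from the origin to the vertex $\ell\cap\ell'$.
\item[(b)] If $e=1$, then $\nu$ is carried by a circle. If $e=2$, then the measure putting mass $1/N$ at $\ell/R$, for each $\ell\in\cA$, converges vaguely to a translation-invariant measure $\Lambda$ on the lines of $\bC^2$.
\end{itemize}
Moreover, given any Borel rule that assigns a $\nu$-null set $Z(\nu,u)$ to each measure $\nu$ and direction $u$, almost every $p\in G$ satisfies:
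\begin{itemize}
\item[(c)] if distinct mirrors $\ell,\ell'$ share a vertex of $\cA$, then $u_{\ell'}\notin Z(\nu,u_\ell)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell_1,\ldots,\ell_4$ be the four mirrors through $p$.

\begin{claim}
In each non-zero blow-down at $p$, the measure $\mu_{\ell_1}$ is a Haar measure on a real linear subspace of $\ell_1$.
\end{claim}

\begin{proof}[Proof of claim.]
Let $\Gamma$ be the closed subgroup of $\ell_1\cong\bC$ generated by the support. By Lemma~\ref{symmetry}(b), the measure is invariant under $2\Gamma$. Projecting to $\ell_2$ parallel to $\ell_3$, and back parallel to $\ell_4$, is multiplication by a transcendental cross-ratio $\lambda$. So $\lambda\Gamma=\Gamma$, by Lemma~\ref{symmetry}(a). A subgroup of type $\bZ$, $\bZ^2$, or $\bR\times\bZ$ is preserved only by roots of unity. Hence $\Gamma$ is a real subspace and $2\Gamma=\Gamma$.
\end{proof}

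Let $a_i$ be the $\sigma_{\ell_1}$-mass of the disc of radius $2^i$ in the local arrangement.

\begin{claim}
The ratio $a_{i+1}/a_i$ converges to $2^e$ for some $e\in\{1,2\}$.
\end{claim}

\begin{proof}[Proof of claim.]
Lemma~\ref{growth} allows $K$ to be infinite. So, by overspill, for all standard $t$, $j$, and $\eta>0$ there is a standard $C_t$ such that, for each standard $K$, the pairs at vertices of $V_j$ with $m(p,tr_K)>C_tK$ have measure less than $2^{-t}\eta$. By Fatou's Lemma, almost every pair has constants $C_1,C_2,\ldots$ for which infinitely many $K$ satisfy $m(p,tr_K)\le C_tK$ for all positive integers $t$. Hence there is a non-zero blow-down at $p$.

Call $i$ {\em bad} if $a_{i+1}>5a_i$. By the previous claim, there are arbitrarily long runs of positive integers that are not bad. Suppose that infinitely many are bad, and consider the last bad integer $i$ before each run. The units $2^i$ and normalizing factors $a_{i+1}$ give a blow-down in which the disc of radius $2$ has mass $1$ and the unit disc has mass at most $\frac15$. This contradicts the previous claim.

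So $a_{i+1}/a_i$ is bounded, and every sequence of radii tending to infinity yields a non-zero blow-down. Therefore the limit points of $a_{i+1}/a_i$ lie in $\{1,2,4\}$ and the difference between consecutive ratios tends to $0$. Thus the ratio converges. To see that the limit is not $1$, take as units the distances from $p$ to a sequence of vertices of $V_j\cap\ell_1$ that tends to infinity. By (\ref{centre}), the resulting blow-down is not a point mass at the origin.
\end{proof}

Fix a continuous function $\phi$ of the direction, and average it over the crossings on $\ell_1$, using a fixed Lipschitz cut-off dilated to scale $R$. By Lemma~\ref{martingale} and the last claim, the result is within $o(1)$ of one of finitely many numbers, one for each grid. A grid that serves at scale $2R$ also serves at scale $R$, so this number is eventually constant. It follows that, in every blow-down, the direction of a crossing mirror is independent of the crossing point and has a fixed distribution $\kappa_1$. Define $\kappa_2$ similarly for $\ell_2$.

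Let $\Lambda$ be any vague limit of the normalized counting measures on $\{\ell/R:\ell\in\cA\}$. A line that is not parallel to $\ell_i$ is determined by its direction and its crossing point on $\ell_i$, and in these coordinates $\Lambda$ is $\kappa_i\otimes\mu_{\ell_i}$. If $e=2$, then $\Lambda$ is therefore translation-invariant. If $e=1$, then the supports of $\mu_{\ell_1}$ and $\mu_{\ell_2}$ span a real plane. In that case $\Lambda$ is carried by the complexified lines of this plane, whose directions form a circle, and it is invariant under the translations of the plane.

In either case, the lines within distance $t$ of the origin have mass proportional to $t^e$, and the distribution $\nu$ of their directions does not depend on $t$. Both $\kappa_1$ and $\kappa_2$ have the direction of $\ell_3$ in their support, so together they determine $\nu$. Two lines with directions $u,u'$ meet at an angle whose sine is $(\frac12(1-u\cdot u'))^{1/2}$. Now (a) and (b) follow.

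The measure $\nu$ does not depend on the choice of origin or unit in $\cA$, so it is a measurable function of a pair $\omega=(\ell,\ell')$ at any vertex of $\cA$. Call a grid {\em adapted} to $\omega$ if, for arbitrarily large $R$, it has a cube of side $O(R)$ containing the ball of radius $R$. Each $\omega$ has an adapted grid. Fix a grid, and let $\cT$ be its $\sigma$-algebra, as in Appendix~A. The set of pairs to which the grid is adapted belongs to $\cT$, and on this set $\nu$ and $u_\ell$ are $\cT$-measurable. By Lemma~\ref{martingale} and (a), the conditional distribution of $u_{\ell'}$ given $\cT$ is proportional to $(1-u_\ell\cdot u)^{e/2}\,d\nu(u)$. So the pairs violating (c) form a null set, as required.
\end{proof}

\section{Degenerate cross-ratios}

A cross-ratio is {\em degenerate} if its standard part is $0$, $1$, or $\infty$. In this section we prove that degenerate cross-ratios are rare.

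\begin{lemma}\label{cross}
In any configuration, almost no pair spans a finite line that has four points with a degenerate cross-ratio.
\end{lemma}

\begin{proof}
Suppose otherwise. Then there is an internal set $T$ of at least $cn^2$ vertices, for some standard $c>0$, such that each lies on boundedly many mirrors, four of which are labelled $\ell_1,\ldots,\ell_4$ and have a degenerate cross-ratio. We measure subsets of $T$ by dividing their sizes by $n^2$, and we freely pass to internal subsets of positive measure.

Choose affine coordinates $(a,b)$ in which all of the vertices are affine and each mirror has the form $a+sb=\text{constant}$. We call $s$ the {\em slope}, and we write $s_i$ for the slope of $\ell_i$. It suffices to find a linear change of coordinates after which, for a set of vertices of positive measure, three of the slopes have distinct standard parts in $\bC\cup\{\infty\}$. Indeed, we can then shrink the affine plane until all of the vertices are infinitesimally close to its origin. Those vertices become spread, and Lemma~\ref{local} shows that their cross-ratios are not degenerate.

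We write $y\prec z$ if $z\neq0$ and $y/z$ is infinitesimal, $y\preceq z$ if $y=O(|z|)$, and $y\asymp z$ if $y\preceq z\preceq y$. Given a countable set $W\subseteq{}^*\bC$, two numbers $z,z'$ are in the same {\em cell} if $z-z'\prec z-w$ for all $w\in W$. This is an equivalence relation on the complement of $W$.

By the $\epsilon$-net theorem~\cite{HW}, we can choose $W$ to meet every closed disc that contains a positive proportion of the slopes, of the $a$-coordinates of $T$, or of the $b$-coordinates of $T$. Each cell is then null for each of these three distributions. To see this, note that a cell is the intersection of countably many concentric discs; if it had positive measure, it would contain a disc of positive measure, and so would meet $W$. No line of the plane contains more than $n$ vertices, so we may also assume that the coordinates of the vertices in $T$ avoid $W$.

A vertex is determined by any two of its mirrors. So Fubini's Theorem gives the following principle.
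\begin{itemize}
\item[$(*)$] Assign a number, internally, to each mirror. For almost every vertex in $T$, if the numbers of two of its labelled mirrors lie in one cell, or in one $\asymp$-class, then that cell or class contains the numbers of a set of mirrors of positive measure.
\end{itemize}
Only countably many cells or classes have this last property.

Relabel so that $s_1$ and $s_2$ are the closest two of $s_1,s_2,s_3$. By $(*)$, there is some $w\in W$ with $s_1-w\preceq s_1-s_2$. We may assume that $w$ is the same for all vertices and, after a shear, that $w=0$. By symmetry we may assume that $|s_1|\le|s_2|$, so $s_2\asymp s_1-s_2$. If $s_2$ lies in one $\asymp$-class for a set of vertices of positive measure, then rescaling the slopes completes the proof.

So suppose that each $\asymp$-class occurs for $s_2$ with measure zero. By $(*)$, no other $s_i$ is in the class of $s_2$. Thus $s_1\prec s_2\prec s_3$. The cases $s_4\prec s_2$ and $s_2\prec s_4$ are symmetric, on exchanging $a$ and $b$, so we assume that
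$$s_1,s_4\prec s_2\prec s_3 .$$

\begin{claim}\label{interleave}
Almost every vertex $(a,b)\in T$ has the following two properties. For each $w'\in W$ there exists $w\in W$ with $a-w\prec s_2(b-w')$. For each $w\in W$ there exists $w'\in W$ with $s_2(b-w')\preceq a-w$.
\end{claim}

\begin{proof}[Proof of claim.]
Suppose that the first property fails for $w'$. The point of $\ell_i$ with second coordinate $w'$ has first coordinate $a+s_i(b-w')$. This number depends only on $\ell_i$, and for $i\in\{1,4\}$ it lies in the cell of $a$. By $(*)$, the number $a$ then lies in one of countably many cells, which is a null event. If the second property fails for $w$, then we argue in the same way with the numbers $b+(a-w)/s_i$, for $i\in\{2,3\}$, which lie in the cell of $b$.
\end{proof}

We may assume that every vertex in $T$ has these properties, and that $s_2$ is never in the $\asymp$-class of a ratio of two differences of members of $W$.

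Consider distinct vertices $(a,b)$ and $(a',b')$ of $T$ that have the same mirror $\ell_2$, so that $a-a'=-s_2(b-b')$. By Claim~\ref{interleave}, the numbers $a,a'$ share a cell if and only if $b,b'$ do. Suppose that they do not. The claim also shows that any approximation to one of the four coordinates by a member of $W$ can be improved by an infinite factor. Hence each of $a-a'$ and $b-b'$ is in the $\asymp$-class of a difference of members of $W$, contrary to our assumption on $s_2$. So all vertices of $T$ with a given mirror $\ell_2$ lie in a single product of two cells.

Suppose that there are at least $c'n$ such vertices, where $c'>0$ is standard. For any two of them, the mirror $\ell_1$ of the first crosses the mirror $\ell_3$ of the second within the same product of cells, since $s_1\prec s_2\prec s_3$. This product therefore contains the vertices of a set of pairs of positive measure, and only countably many products can do so. Thus almost all of $T$ lies in countably many products of cells. This is a contradiction, since each cell is null.
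\end{proof}

\begin{corollary}\label{distinct}
In an extremal configuration, for almost every pair that spans a finite line $L$, the elements of $L$ have distinct directions.
\end{corollary}

\begin{proof}
If two elements of $L$ have the same direction $u$, then, by (\ref{zero}), at least two elements of $L$ have directions other than $u$. These four elements have a degenerate cross-ratio.
\end{proof}

\section{Algebraic angles}

We can now prove our main technical result. We use a theorem of Konyagin and {\L}aba~\cite{KoLa}: if $\lambda$ is transcendental, then $|V+\lambda V|/|V|$ tends to infinity with the size of the finite set $V$. They work in $\bR$, but the statement depends only on the structure of a vector space over $\mathbb{Q}(\lambda)$, so it also holds in $\bC$. The last two claims in the proof follow a pattern that is familiar from the study of harmonic functions of polynomial growth; compare~\cite{Kleiner}.

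\begin{theorem}\label{algebraic}
In an extremal configuration, for almost every pair $(x,y)$ that spans a finite line, the standard part of $|\langle x,y\rangle|^2$ is algebraic.
\end{theorem}

\begin{proof}
Two points forming a balanced line have orthogonal directions. Now consider three or more distinct directions that satisfy (\ref{zero}). Up to scaling, there is only one Hermitian form on their span for which (\ref{zero}) holds. Indeed, two such forms can be diagonalized simultaneously, and stretching one axis strictly increases the component of $\sum u_\ell$ along that axis. If all of the cross-ratios are algebraic, then in a suitable basis the directions are algebraic. The normalized form is then the unique solution of a semialgebraic system with algebraic coefficients, so the angles are algebraic. By Corollary~\ref{distinct}, it therefore suffices to prove that $G$ is null.

Suppose otherwise. Let $p$ be a typical vertex of $G$, and let $\cA$, $e$, $\nu$, and $N$ be as in Lemma~\ref{equi}. We may assume that (\ref{zero}) holds at every vertex of $\cA$ and, by Lemma~\ref{equi}(c), that every direction in $\cA$ lies in the support of $\nu$. Call a mirror of $\cA$ {\em diffuse} if its direction is not an atom of $\nu$.

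\begin{claim}
Some mirror through $p$ is diffuse.
\end{claim}

\begin{proof}[Proof of claim.]
Suppose not. List the atoms of $\nu$ by decreasing mass, breaking ties lexicographically. Classify the vertices of $G$ by the places in this list of four directions having a transcendental cross-ratio, and by the number of members of $\cA$ through their position. There are countably many classes. By Lemma~\ref{equi}(a), at least a constant multiple of $N^2$ pairs cross within distance $R$ of $p$. Applying Lemma~\ref{density} to the class of $p$ gives, in suitable linear coordinates, $cN^2$ distinct points $(a,b)$ on which each of $a$, $b$, $a+b$, and $a+\lambda b$ takes $O(N)$ values. Here $c>0$ and the transcendental number $\lambda$ do not depend on $R$.

We now use standard results on sumsets; see~\cite{TaoVu}. Discard the values of $b$ that occur fewer than $c'N$ times, for a small $c'>0$. By the Balog-Szemer\'edi-Gowers Theorem, there is a set $V$ of remaining values with $|V|=\Theta(N)$ and $|V+V|=O(N)$. There is then a set $U$ of $\Theta(N)$ values of $a$, each occurring with $\Theta(N)$ members of $V$. For $a\in U$, the set $a+V$ contains $\Theta(N)$ of the $O(N)$ sums, so only $O(1)$ of these sets can be pairwise disjoint. Hence $U$ is covered by $O(1)$ translates of $V-V$, and Pl\"unnecke's inequality gives $|U+V|=O(N)$. Similarly $|U+\lambda V|=O(N)$. By Ruzsa's inequality,
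$$|V+\lambda V|\le|U+V|\,|U+\lambda V|/|U|=O(N),$$
contrary to the theorem of Konyagin and {\L}aba.
\end{proof}

By Lemma~\ref{equi}(c), the non-atomic part $\nu_0$ of $\nu$ is therefore non-zero.

\begin{claim}\label{circle}
If $\nu_0$ is carried by a circle $C$, then each vertex on a diffuse mirror lies on at least five mirrors, at least four of which are diffuse and have directions in $C$.
\end{claim}

\begin{proof}[Proof of claim.]
By Lemma~\ref{equi}(c), the directions $u_1,\ldots,u_k$ of the diffuse mirrors at the vertex lie in $C$. By (\ref{zero}), their sum lies in the countable group $S$ generated by the atoms. Lemma~\ref{equi}(c) also lets us assume that no $u_i$ lies in a prescribed countable set depending on $\nu$ and on the direction of another mirror at the vertex. This excludes $k=1$ and $k=2$, and it shows that no two of the $u_i$ are diametrically opposite on $C$. Two points of $C$ that are not opposite are determined by their sum, so it also excludes $k=3$, where $u_2+u_3\in S-u_1$. Finally, four points of $C$ that sum to zero form two opposite pairs, so there must be a fifth mirror.
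\end{proof}

Sum (\ref{zero}) over the vertices of a mirror $\ell\in\cA$ within distance $R$ of the origin. By Lemma~\ref{equi}(a), the number of these vertices is $(a(u_\ell)+o(1))N$, where
\begin{equation}\label{eigen}
a(u_\ell)\,u_\ell=-\int u\,(1-u_\ell\cdot u)^{e/2}\,d\nu(u).
\end{equation}
The number of other mirrors through them is $(w(u_\ell)+o(1))N$, where $w(u_\ell)=\int(1-u_\ell\cdot u)^{e/2}\,d\nu(u)>0$. By continuity, (\ref{eigen}) holds throughout the support of $\nu$.

\begin{claim}
$e=2$.
\end{claim}

\begin{proof}[Proof of claim.]
If $e=1$, then $\nu$ is carried by a circle, which is a great circle by (\ref{zero}). Write its points as $(\cos2\theta,\sin2\theta)$, and let $h(\theta)=\sqrt2\int|\sin(\theta-\theta')|^3\,d\nu(\theta')$. This function is twice continuously differentiable. The component of (\ref{eigen}) tangent to the circle says that $h'=0$ on the support of $\nu$. The direction of a diffuse mirror is a non-isolated point of the support, so $h''=0$ there. The second derivative of $|\sin\theta|^3$ is $|\sin\theta|(\frac32+\frac92\cos2\theta)$, so $h''=\frac32w-\frac92a$. Thus $a=\frac13w$ for a diffuse mirror, whereas Claim~\ref{circle} gives $a\le\frac14w$.
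\end{proof}

Let $\psi$ be a continuous function on $\bC^2$ with compact support, and let $\rho_\ell(\psi)$ be the sum of $\psi(q/R)$ over the vertices $q$ on $\ell$. The kernel $\psi(\ell\cap\ell')$, taken to be zero for parallel lines, is bounded and is continuous off the diagonal. Since $\Lambda$ has no atoms, for each continuous $\phi$ we have
\begin{equation}\label{uniform}
\frac1N\sum_{\ell'\neq\ell}\psi\Big(\frac{\ell\cap\ell'}R\Big)\phi(u_{\ell'})=\Big(\int_{\ell/R}\psi\Big)\int\phi(u)(1-u_\ell\cdot u)\,d\nu(u)+o(1),
\end{equation}
uniformly in $\ell\in\cA$. Here area is normalized so that a unit disc has area $1$. Using (\ref{zero}) as before, we get $\rho_\ell(\psi)/N=a(u_\ell)\int_{\ell/R}\psi+o(1)$, again uniformly.

Let $\bar u=\int u\,d\nu$ and $Q=\int uu^{\mathsf T}\,d\nu$. Then (\ref{eigen}) reads $a(u)u=Qu-\bar u$.

\begin{claim}\label{isotropic}
We have $\bar u=0$ and $Q=\frac13I$, and $\nu_0$ is not carried by a circle.
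\end{claim}

\begin{proof}[Proof of claim.]
By (\ref{zero}), we have $\sum_\ell\rho_\ell(\psi)u_\ell=0$. In the limit this gives $\int a(u)u\,d\nu=0$; that is, $Q\bar u=\bar u$. The eigenvalues of $Q$ are less than $1$, since $\nu_0\ne0$. So $\bar u=0$ and $w=1$, and each point of the support is an eigenvector of $Q$.

Suppose that $Q$ is not scalar. Then $\nu$ is carried by a great circle $C$ and its two poles, and the eigenvalue on the plane of $C$ is $\frac12\nu(C)$. For a diffuse mirror $\ell$ we have $a(u_\ell)=\frac12\nu(C)$ and $\int_C(1-u_\ell\cdot u)\,d\nu=\nu(C)$. So, on average, a vertex of $\ell$ lies on only two other mirrors with directions in $C$, contrary to Claim~\ref{circle}. Thus $Q=\frac13I$ and $a=\frac13w$, and the last statement also follows from Claim~\ref{circle}.
\end{proof}

\begin{claim}\label{generate}
There exists $\gamma>0$ such that, for all large $R$, each $\ell\in\cA((1+\gamma)R)$ has a vertex that lies on at most ten other mirrors, all of which are in $\cA(R)$.
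\end{claim}

\begin{proof}[Proof of claim.]
Let $q$ be the point of $\ell$ nearest to the origin, and consider the disc of radius $\gamma R$ about $q$ in $\ell$. Suppose that $k$ mirrors cross $\ell$ in this disc. By (\ref{uniform}), the disc contains $(\frac13+o(1))k$ vertices. At most $\frac1{10}k$ of them lie on more than ten other mirrors, and at most $(\frac1{10}+o(1))k$ lie on another mirror $\ell'$ with $1-u_\ell\cdot u_{\ell'}\le\frac1{10}$. Choose one of the remaining vertices. Each other mirror through it makes an angle with $\ell$ whose cosine is at most $\sqrt{19/20}$. Its distance from the origin is therefore at most $\sqrt{19/20}\,(1+\gamma)R+\gamma R$, which is less than $R$ when $\gamma$ is small.
\end{proof}

Call a function $f:\cA\to\bR$ a {\em solution} if $\sum_{\ell\ni q}f(\ell)=0$ for every vertex $q$ of $\cA$. By (\ref{zero}), the function $\ell\mapsto A\cdot u_\ell$ is a solution for each $A\in\bR^3$.

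\begin{claim}\label{liouville}
There are no other solutions.
\end{claim}

\begin{proof}[Proof of claim.]
Suppose that $f$ is another solution, and let
$$E(R)=\min_{A\in\bR^3}\ \max_{\ell\in\cA(R)}|f(\ell)-A\cdot u_\ell|,$$
with the minimum attained at $A_R$. By Claim~\ref{generate}, for large $R$ we have $E(R)>0$. Moreover, the solution $f_R(\ell)=(f(\ell)-A_R\cdot u_\ell)/E(R)$ is bounded in absolute value by $10^i$ on $\cA((1+\gamma)^iR)$. So, along a sequence $R\to\infty$, the signed measures putting mass $f_R(\ell)/N$ at $\ell/R$ converge vaguely.

Summing the defining equations along a mirror gives
$$\rho_\ell(\psi)f_R(\ell)=-\sum_{\ell'\ne\ell}\psi\Big(\frac{\ell\cap\ell'}R\Big)f_R(\ell').$$
As in (\ref{uniform}), the right side divided by $N$ converges uniformly to a continuous function of $\ell/R$. Since $\rho_\ell(\psi)/N=\frac13\int_{\ell/R}\psi+o(1)$, there is a continuous function $F$ on the support of $\Lambda$ such that $f_R(\ell)-F(\ell/R)\to0$, uniformly for $\ell/R$ in any compact set. Write $F(q,u)$ for its value on the line through $q$ with direction $u$. Passing to the limit and then concentrating $\psi$ at $q$ gives
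$$F(q,u)=-3\int F(q,u')(1-u\cdot u')\,d\nu(u').$$
Integrating over $u$ shows that $\int F(q,u)\,d\nu(u)=0$. So $F(q,u)=A(q)\cdot u$ for a continuous function $A:\bC^2\to\bR^3$.

We will show that $A$ is constant. The function $A(q)\cdot u$ is constant along each line whose direction $u$ is in the support of $\nu$. This property is preserved by convolution, so we may assume that $A$ is smooth. View $A$ as a traceless Hermitian matrix, and let $B_i=\partial A/\partial q_i$ at a given point. If $v=(1,\theta)^{\mathsf T}$ is tangent to such a line, then $v^*Av$ is constant along it, and so
$$v^*(B_1+\theta B_2)v=0 .$$
This has the form $P_1(\theta)+\bar\theta P_2(\theta)=0$, where $(P_1,P_2)^{\mathsf T}=(B_1+\theta B_2)v$. Suppose that the polynomials $P_1,P_2$ are not both zero. The equation has infinitely many roots, and all but finitely many of them satisfy $\bar\theta=g(\theta)$, where $g=-P_1/P_2$. Writing $\bar g$ for $g$ with conjugated coefficients, we see that $\bar g\circ g$ is the identity. So $g$ is a M\"obius transformation and the solutions of $\bar\theta=g(\theta)$ lie on a circle, contrary to Claim~\ref{isotropic}.

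Hence $(B_1+\theta B_2)v=0$ for all $\theta$. So the first column of $B_1$ and the second column of $B_2$ vanish, and the remaining two columns sum to zero. Both matrices are traceless, so $B_1=B_2=0$. As $A$ is Hermitian, it is constant. But then $f_R(\ell)-A\cdot u_\ell\to0$ uniformly on $\cA(R)$, contrary to the choice of $A_R$.
\end{proof}

Let $\Gamma$ be the subgroup of $\bR^3$ generated by $\{u_\ell:\ell\in\cA\}$. It is finitely generated, by (\ref{zero}) and Claim~\ref{generate}. Each homomorphism from $\Gamma$ to $\bR$ gives a solution, so $\Gamma$ has rank at most $3$ by Claim~\ref{liouville}. By Claim~\ref{isotropic} it spans $\bR^3$, so it is a lattice. A lattice contains only finitely many unit vectors. Thus $\nu$ has finite support, contradicting the fact that $\nu_0\neq0$.
\end{proof}

\section{Recovering the Dowling geometry}

In this section we prove Theorem~\ref{main_stability}. A {\em cluster} is a set of elements, of positive measure, that all have the same direction. We need the following lemma to exclude configurations that concentrate near a small extremal example, such as the ternary affine plane.

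\begin{lemma}\label{clusters}
Let $A$ and $B$ be clusters in an extremal configuration. If almost every pair in $A\times B$ spans a finite line, then the directions of $A$ and $B$ are orthogonal.
\end{lemma}

\begin{proof}
By Corollary~\ref{distinct}, the directions are distinct. Suppose that they are not orthogonal. Choose $x,x'\in A$ and $y,y'\in B$ independently at random. Let $q$ be the vertex of $(x,y)$, and let $r$ and $r'$ be the distances from $q$ to the mirrors of $x'$ and $y'$. Almost surely $r$ and $r'$ are positive infinitesimals. We will show that $r'>r$ almost surely, which is absurd by symmetry.

Fix typical $x$, $x'$, and $y$, and magnify at $q$ with unit $r$. In orthonormal coordinates $(a,b)$, the mirrors of $x$ and $x'$ are $b=0$ and $b=b_0$, where $b_0\ne0$. The mirrors at finite distance from $q$ carry a finite Loeb measure $\mu$. Write such a mirror as $\alpha a+\beta b=\gamma$, with $|\alpha|^2+|\beta|^2=1$.

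Let $L$ be a line through $x$ whose vertex is at finite distance. Up to conjugation and an error of $o(|L|)$, the off-diagonal entry of $D_L$, in an orthonormal basis of the span of $L$ that contains $x$, is the sum of $\alpha\bar\beta$ over the mirrors at the vertex. The same holds for $x'$. So (\ref{good}) gives
$$\int_{\alpha\ne0}\alpha\bar\beta\,\psi\Big(\frac\gamma\alpha\Big)d\mu=0=\int_{\alpha\ne0}\alpha\bar\beta\,\psi\Big(\frac{\gamma-\beta b_0}\alpha\Big)d\mu$$
for each continuous $\psi:\bC\to\bC$ with compact support. Subtract the two integrals, and let $\psi$ tend to the identity map through uniformly Lipschitz functions. By dominated convergence, $b_0\int_{\alpha\ne0}|\beta|^2\,d\mu=0$. The mirrors of $B$ have $\alpha\beta\neq0$, so almost none of them is at finite distance. Thus $r'>r$ almost surely.
\end{proof}

We restate the main theorem for convenience.

\begin{restate}[Theorem~\ref{main_stability}]
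For each $\epsilon>0$ there exists $\delta>0$ such that, if $M$ is a simple, $n$-element, rank-$3$, complex-representable matroid with $g_2\le\frac23n$ and $\sum_{L}|L|\le(\frac13+\delta)n^2$, then, for some $t$, the matroids $M$ and $\DG(3,\bZ_t)$ can be made isomorphic by deleting at most $\epsilon n$ elements from each.
\end{restate}

\begin{proof}
It suffices to show that an extremal configuration $X$ agrees with a Dowling geometry apart from $o(n)$ elements.

View directions as rank-one projections in $\bR^9$. We can partition almost all of $X$ into countably many {\em pieces} $Y$, of positive measure, with the following properties. Each piece is either contained in one long line or disjoint from all long lines. The directions of $Y$ lie in a real affine subspace $\Pi_Y$, and each proper affine subspace of $\Pi_Y$ contains the directions of only a null subset of $Y$. To obtain the partition, split off the affine subspaces of positive measure in order of increasing dimension. A piece is a cluster if $\Pi_Y$ is a point, and otherwise we call it {\em continuous}.

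Suppose that $Y$ and $Y'$ are pieces, possibly equal, that are not contained in a common long line. By Lemma~\ref{balanced} and Theorem~\ref{algebraic}, the standard part of $\tr(P_xP_y)$ is constant on a subset of $Y\times Y'$ of positive measure. This function is affine in each variable. So, by Fubini's Theorem,
\begin{equation}\label{constant}
\tr(PP')\text{ is constant for }P\in\Pi_Y\text{ and }P'\in\Pi_{Y'}.
\end{equation}
If $Y=Y'$, then the constant is $1$ and $Y$ is a cluster, contrary to Corollary~\ref{distinct}. So every piece lies in a long line.

The elements of a typical finite line belong to distinct long lines. By Lemma~\ref{clusters}, at most two of them belong to cluster pieces, and if there are two then their terms in (\ref{zero}) cancel. Therefore:
\begin{itemize}
\item[$(\dagger)$] if a typical pair from two different long lines has non-orthogonal directions, then it spans a line with at least three elements, at least two of which belong to continuous pieces.
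\end{itemize}
Since $g_2\le\frac23n$, there are at least two long lines. Long lines are balanced, so the mean of $\tr(P_xP_y)$ over two of them, say $L$ and $L'$, is $\frac14\tr(P_LP_{L'})+o(1)$, which is at least $\frac14-o(1)$. So, by $(\dagger)$, there are continuous pieces $Y_3$ and $Y_2$ in distinct long lines $L_3$ and $L_2$.

Consider any continuous piece $Y$ in a long line $L$. The directions in the standard part of the span of $L$ form a sphere, and $\Pi_Y$ meets this sphere either in a circle or in the whole sphere. By (\ref{constant}), for almost every element outside $L$, the orthogonal projection of its direction to that span is either zero or one of the two poles of the circle. If $\Pi_Y$ contains the whole sphere, then the projection is always zero. That is impossible, since there is a continuous piece outside $L$. So each continuous piece determines a circle.

Choose orthonormal coordinates $(z_1,z_2,z_3)$, with basis $e_1,e_2,e_3$, so that the directions of $L_3$ satisfy $z_3=0$ and the circle of $Y_3$ has poles $e_1$ and $e_2$. Almost every element outside $L_3$ has a direction with $z_1z_2=0$. So we may assume that the directions of $L_2$ satisfy $z_2=0$. The directions of $Y_3$ project to $e_1$, so the circle of $Y_2$ has poles $e_1$ and $e_3$. Thus almost every element outside $L_2$ has a direction with $z_1z_3=0$.

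A typical pair in $Y_3\times Y_2$ has non-orthogonal directions, so its line has a third element. The direction of that element is not $e_1$, so it is the point where the line meets $z_1=0$. This point has a non-atomic distribution. Hence there is a continuous piece $Y_1$ in a third long line $L_1$, whose directions satisfy $z_1=0$. As before, almost every element outside $L_1$ has a direction with $z_2z_3=0$. So almost every element outside $L_1\cup L_2\cup L_3$ has direction $e_1$, $e_2$, or $e_3$.

Suppose that some piece $Y$ is a cluster with direction $e_1$. By symmetry we may assume that $Y$ is not in $L_2$. A typical pair in $Y\times Y_2$ has non-orthogonal directions, and all of the directions on its line satisfy $z_2=0$. By $(\dagger)$, this line has two elements from continuous pieces. Both must lie in $L_2$, which is impossible since the line is finite. The same argument applies to $e_2$ and $e_3$.

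So almost every element lies on one of the three non-concurrent lines $L_1,L_2,L_3$, and almost every pair from two of these lines has non-orthogonal directions. By $(\dagger)$, almost every such pair is collinear with an element of the third line. Counting these triples shows that each $L_i$ has $(\frac13+o(1))n$ elements. The result now follows from Lemma~\ref{cosets}.
\end{proof}

\appendix

\section{Nonstandard terminology}

We refer to~\cite{DGL} for ultraproducts, Loeb measure, and Fubini's Theorem for Loeb measures. We fix a non-principal ultrafilter on the positive integers. A set or function is {\em internal} if it is an ultraproduct of ordinary sets or functions, and a set is {\em hyperfinite} if it is an ultraproduct of finite sets. Statements about finite sets transfer to hyperfinite ones. The ultrapower of $\bC$ is ${}^*\bC$, and the members of $\bC$ are {\em standard}. Each finite number is infinitesimally close to a unique standard number, its {\em standard part}. For nonstandard quantities, $a=O(b)$ means that $a/b$ is finite, and $a=o(b)$ means that $a/b$ is infinitesimal. {\em Overspill} is the fact that an internal set containing arbitrarily large standard integers also contains an infinite integer.

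The standard part of a normalized counting measure on a hyperfinite set extends to a countably additive measure, its {\em Loeb measure}. Measurable sets can be approximated, from inside and from outside, by internal sets. The sets that we use are measurable because they are built from internal sets by countable operations and standard parts.

We need two standard facts about averages. Let $\omega=(\ell,\ell')\in\Omega$ be a pair with vertex $p$. In the first lemma, $B_\omega(r)$ denotes either the set of all pairs with vertex in $B(p,r)$, or the set of those whose first mirror is $\ell$. The lemma holds with either meaning.

\begin{lemma}\label{density}
Let $E\subseteq\Omega$ be measurable.
\begin{itemize}
\item[(i)] For almost every $\omega\in E$, there are an internal set $E'\subseteq E$ and a standard $c>0$ such that $|E'\cap B_\omega(r)|\ge c|B_\omega(r)|$ for all $r\ge0$.
\item[(ii)] If $E$ is null, then, for almost every $\omega$, no finite set $B_\omega(r)$ meets $E$.
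\end{itemize}
\end{lemma}

\begin{proof}
By the Besicovitch Covering Theorem~\cite{Mattila}, a finite family of balls in $\bR^9$ has a subfamily that covers all of the centres and covers no point more than $C$ times, where $C$ is absolute. So, for an internal set $E'$, at most $Cc|\Omega|$ members of $E'$ violate the inequality in (i). Similarly, at most $Ck|E'|$ pairs $\omega$ have a set $B_\omega(r)$ of size at most $k$ that meets $E'$. Now approximate $E$ by internal sets.
\end{proof}

We fix finitely many dyadic grids in $\bR^9$ such that each ball of radius $r$ lies in a cube of side $O(r)$ from one of them; the usual grids shifted by thirds have this property. Consider one grid. For a mirror $\ell$ and a cube $Q$, we call the set of pairs $(\ell,\ell')$ with vertex in $Q$ a {\em block}. We let $\cT$ be the $\sigma$-algebra of measurable subsets of $\Omega$ that split no finite block.

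\begin{lemma}\label{martingale}
Let $\phi:\Omega\to{}^*[0,1]$ be internal, and let $d$ be the conditional expectation of its standard part given $\cT$. For almost every $\omega=(\ell,\ell')$ and each standard $\eta>0$, there is a standard $C$ with the following property. If $Q$ is a cube of side $r$ that contains the vertex of $\omega$ and has finite $\sigma_\ell$-mass, and $\psi:Q\to{}^*[-1,1]$ is $\frac1r$-Lipschitz, then
$$\Big|\sum_{\ell'':\,\ell\cap\ell''\in Q}\psi(\ell\cap\ell'')\big(\phi(\ell,\ell'')-d(\omega)\big)\Big|\le\eta\,\sigma_\ell(Q)+C .$$
\end{lemma}

\begin{proof}
For each standard $k$, partition $\Omega$ into the maximal blocks of size at most $k$, together with singletons. Let $\phi_k$ be the standard part of the average of $\phi$ on each part. The partitions become coarser as $k$ increases, so $\phi_k\to d$ almost everywhere, by the reverse martingale theorem. We may take $d$ to be constant on each finite block. Let $g_k=\sup_{j\ge k}|\phi_j-d|$.

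Divide $Q$ into $2^{9t}$ equal dyadic cubes, on each of which $\psi$ varies by $O(2^{-t})$. If one of the corresponding blocks has size $j\ge k$, then it is a part of the $j$th partition. So the sum in the statement has absolute value at most
$$O(2^{-t})\sigma_\ell(Q)+2^{9t}k+\sum_{\ell\cap\ell''\in Q}g_k(\ell,\ell'').$$
As $\sigma_\ell(Q)\to\infty$, the average of $g_k$ over the block tends to its conditional expectation at $\omega$. That, in turn, tends to $0$ as $k\to\infty$, for almost every $\omega$. Now choose $t$, $k$, and $C$, in that order.
\end{proof}

\section{Dowling geometries}

Apart from its corners, the points on the sides of the coordinate triangle in $\CP^2$ have the forms
$$(1,-a,0),\qquad(0,1,-b),\qquad(-c,0,1),$$
where $a,b,c\in\bC^\times$. Three such points are collinear if and only if $abc=1$. The Dowling geometry $\DG(3,\bZ_t)$ is represented by the three corners together with the points for which $a$, $b$, and $c$ are $t$th roots of unity; see~\cite{Dowling}. It has $n=3t+3$ elements, three lines of length $t+2$, another $t^2$ lines of length three, and $3t$ lines of length two. So $\sum_L|L|=3t^2+9t+6=\frac13n^2+n$.

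The following well-known consequence of Kneser's Theorem shows that a set of points on a triangle, with nearly the maximum number of collinear triples, is close to a Dowling geometry.

\begin{lemma}\label{cosets}
Let $A,B,C\subseteq\bC^\times$ each have $(1+o(1))k$ elements, and suppose that there are $(1-o(1))k^2$ solutions to $abc=1$ in $A\times B\times C$. Then, after rescaling the coordinates of $\CP^2$, each of the three sets differs in $o(k)$ elements from one finite subgroup of $\bC^\times$.
\end{lemma}

\begin{proof}
There is a set $B'\subseteq B$ of size $(1-o(1))k$ such that $|Ab\cap C^{-1}|=(1-o(1))k$ uniformly for $b\in B'$. Let $\Gamma=B'/B'$. Each $g\in\Gamma$ satisfies $|A\cap gA|=(1-o(1))k$. Since $\sum_g|A\cap gA|=|A|^2$, we have $|\Gamma|=(1+o(1))k<\frac32|B'|$. By Kneser's Theorem (see~\cite{TaoVu}), this implies that $\Gamma$ is a subgroup, and $B'$ lies in one of its cosets. Averaging over $A$, we find $a\in A$ with $|A\cap a\Gamma|=(1-o(1))k$. Then, for any $b\in B'$, the sets $A$, $B$, and $C$ differ in $o(k)$ elements from $a\Gamma$, $b\Gamma$, and $(ab)^{-1}\Gamma$. Rescaling the coordinates makes $a=b=1$.
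\end{proof}

\end{document}
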